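\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newcommand\RR{\mathbb R}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\DD{\mathbb D}
\newcommand\PP{\mathbf P}
\newcommand\EE{\mathbf E}
\newcommand\e{\varepsilon}
\newcommand\dv{\operatorname{div}}

\begin{document}
\title{Power law for the wave dynamic on tropical series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
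We prove that avalanches in the wave dynamic on tropical series obey a power law, as simulations had suggested. If the points are dropped uniformly, then the frequency of avalanches of area at most $s$ is of order $s^{2/3}$ in every convex polygon, and of order $s^{1/2}$ in every smooth domain with positively curved boundary. For an arbitrary compact convex domain we find this frequency, up to absolute constants, in terms of a solution of the Monge--Amp\`ere equation.
\end{abstract}
\maketitle

\subsection{Motivation and history}
Let $p_1,p_2,\dots$ be independent uniform points in a compact convex domain $\Omega\subset\RR^2$. The wave operators of Kalinin and Shkolnikov \cite{KS} produce the least $\Omega$-tropical series $F_N$ whose tropical curve passes through $p_1,\dots,p_N$. The set
$$A_N=\{F_{N+1}>F_N\}$$
is the {\it avalanche} caused by the next point. This dynamic is a scaling limit of the Abelian sandpile \cite{KSsand}, and it was proposed in \cite{PNAS} as a continuous model of self-organized criticality. The claim behind this proposal, stated in the introduction of \cite{KS}, is that the area of an avalanche obeys a power law. The evidence for it has been numerical.

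We prove the power law and compute its exponent. As $N\to\infty$, the expected fraction of the first $N$ avalanches which have area at most $s$ stays between two constant multiples of
$$s^{2/3}\ \text{ if $\Omega$ is a polygon},\qquad s^{1/2}\ \text{ if $\partial\Omega$ is smooth and positively curved}.$$
In the notation $p(x)=cx^\alpha$ of \cite{KS}, this corresponds to $\alpha=-1/3$ and $\alpha=-1/2$. Both statements are cases of Theorem~\ref{th_main}, which covers every $\Omega$. We determine the order of the frequency, but not an asymptotic constant. The simulations in \cite{PNAS} drop points on a finite grid. Such points are not generic, and we make no claim about the exponent fitted there.

Kalinin and Prieto \cite{KP} showed that cutting the curve of $F_N$ at the points $p_i$ gives a tree. Kalinin, Lupercio, Serrano and Shkolnikov \cite{KLSS} developed this and proved that $F_N/\sqrt N$ converges to a solution of the Monge--Amp\`ere equation; we use their theorem. Finiteness of a relaxation is proved in \cite{KSdim}, and fluctuations in dimension one are found in \cite{SV}. In the Abelian sandpile, waves are related to spanning forests \cite{IKP}, and this leads to inequalities for the avalanche exponents \cite{BHJ}. Random spanning trees also occur in assignment problems. Caracciolo, Sicuro and Sportiello \cite{CSS} conjecture that a tree attached to a random planar assignment is asymptotically uniform, and Mordant \cite{Mor} uses a change of variables with tree weights, akin to the one in our Theorem~\ref{th_forest}, for the random assignment problem.

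\subsection{Plan of this paper, main objects}
In Section~\ref{sec_heights} we attach to a tropical series a {\it network}. Its vertices are the faces of the curve, and its conductances are the lattice lengths of the edges. In Sections~\ref{sec_forest},~\ref{sec_avalanche} we show that the points $p_i$ mark a forest in this network and that an avalanche is exactly one tree of this forest. Theorem~\ref{th_forest} in Section~\ref{sec_law} says that, given the curve, the marked forest is a weighted uniform spanning forest. So avalanches can be studied by means of a random walk.

Sections~\ref{sec_limit},~\ref{sec_conformal} describe the limit of $F_N/\sqrt N$, its conformal structure, and the {\it height} $b(x)$ of its tangent plane at $x$. In Section~\ref{sec_inside} we show that inside $\Omega$ the walk converges to Brownian motion. Small avalanches happen near $\partial\Omega$, where the limit equation may degenerate, so this is not enough. In Section~\ref{sec_boundary} we control the walk up to the boundary by a counting argument: every avalanche raises exactly one new monomial, and this monomial is the endpoint of the walk.

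In Sections~\ref{sec_small},~\ref{sec_large} we prove that an avalanche started at $x$ has area of order $b(x)$. The distribution of $b$ is computed in Section~\ref{sec_domains}, and the results are collected in Section~\ref{sec_summary}.

\section{Heights and faces}
\label{sec_heights}
We write $|E|$ for the area of a set $E$. A homothety commutes with the dynamic, so we always suppose that $|\Omega|=1$. Let $\delta(x)$ be the distance from $x$ to $\partial\Omega$. For $m\in\RR^2$ put
$$c_m=\min_{x\in\Omega}m\cdot x,\qquad l_m(x)=m\cdot x-c_m.$$
The function $m\mapsto l_m(x)$ is sublinear, and $l_m(x)\geq|m|\delta(x)$.

We use the following facts from \cite{KS}. An {\it $\Omega$-tropical series} is a function $f:\Omega\to\RR_{\geq0}$ which vanishes on $\partial\Omega$ and is an infimum of affine functions with gradients in $\ZZ^2$. In $\Omega^\circ$ this infimum is locally a finite minimum, and $C(f)$ denotes the locus where $f$ is not smooth. For every finite $P\subset\Omega^\circ$ there is a least $\Omega$-tropical series $f_P$ with $P\subset C(f_P)$. It is the limit of repeated applications of the wave operators $G_p$, $p\in P$, to the zero function. Thus $F_N=f_{\{p_1,\dots,p_N\}}$.

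\begin{definition}
Let $f$ be an $\Omega$-tropical series. The {\it height} and the {\it face} of a monomial $m\in\ZZ^2$ are
$$b_m=b_m(f)=\max_\Omega(f-l_m)\geq0,\qquad \Phi_m=\{x\in\Omega\mid f(x)=l_m(x)+b_m\}.$$
We call $m$ {\it raised} if $b_m>0$, and a {\it root} if $b_m=0$. The set of raised monomials is denoted by $S(f)$. We put $M_f(x)=\{m\mid x\in\Phi_m\}$.
\end{definition}

So $f=\inf_m(l_m+b_m)$ is the canonical form of $f$. Faces are convex, and $\Phi_m$ is disjoint from $\partial\Omega$ if and only if $m$ is raised. For $x\in\Omega^\circ$ the set $M_f(x)$ is finite, and $x\in C(f)$ if and only if $\#M_f(x)\geq2$.

\begin{definition}
A series $f$ is {\it regular} if $S(f)$ is finite and the faces of all raised monomials have positive area.
\end{definition}

\begin{lemma}
\label{lem_side}
Let $f$ be regular, $m\in S(f)$, and let $e$ be a side of the polygon $\Phi_m$. Then there is $m'$ such that $M_f(x)=\{m,m'\}$ for all $x$ in the relative interior of $e$.
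\end{lemma}
\begin{proof}
A face which contains one such $x$ contains all of $e$. The corresponding affine functions agree on $e$, so their gradients lie on a line. If there were three of them, the middle one would have the face $e$. It would be raised and have a face of zero area.
\end{proof}

\begin{definition}
The vertices of the {\it network} of a regular series are the monomials with faces of positive area. Its edges are the pairs $mm'$ from Lemma~\ref{lem_side}, with conductances
$$w(m,m')=\|e\|/|m-m'|,$$
where $\|e\|$ is the Euclidean length. The {\it walk} $X$ jumps along the edges with probabilities proportional to the conductances, and stops at the first root $X_\infty$ which it reaches.
\end{definition}

Every vertex is connected to a root: follow a generic ray in $\Omega$. We draw the edges as segments $[m,m']$. They belong to the subdivision dual to $C(f)$, so they do not cross. The outer unit normal of $\Phi_m$ on $e$ is $(m-m')/|m-m'|$. Since $\Phi_m$ is a closed polygon, $\sum_{m'}w(m,m')(m'-m)=0$. Therefore {\it $X$ is a martingale}.

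\section{The marked forest}
\label{sec_forest}
\begin{definition}
A finite set $P\subset\Omega^\circ$ is {\it generic} if the coordinates of its points are linearly independent over $\QQ$ modulo the $\QQ$-span of the numbers $c_m$, $m\in\ZZ^2$.
\end{definition}
Almost surely $\{p_1,\dots,p_N\}$ is generic. For polygons, the next lemma is essentially contained in \cite{KP,KLSS}.

\begin{lemma}
\label{lem_forest}
Let $P$ be generic and $f=f_P$. Then each $M_f(p)$, $p\in P$, has two elements. These pairs are distinct and are the edges of a forest on $\ZZ^2$ with exactly one root in each component. In particular, $f$ is regular and $\#S(f)=\#P$.
\end{lemma}
\begin{proof}
Let $K\subset S(f)$ be finite and non-empty. Decrease the heights of all $m\in K$ by a small $\e$. We obtain a smaller $\Omega$-tropical series, which is still non-smooth at $p\in P$ unless $\#(M_f(p)\cap K)=1$. By the minimality of $f$,
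\begin{equation}
\label{eq_lower}
\#(M_f(p)\cap K)=1\quad\text{for some }p\in P.
\end{equation}

Consider the bipartite graph in which $p\in P$ is joined to the monomials of $M_f(p)$. Its components are finite, and by \eqref{eq_lower} each of them contains a root. A path $m_0,q_1,m_1,\dots,q_k,m_k$ through distinct points $q_i\in P$ gives the relation
$$\sum_{i=1}^k(m_i-m_{i-1})\cdot q_i=(b_{m_0}-c_{m_0})-(b_{m_k}-c_{m_k}).$$
By genericity such a path can neither be closed nor join two roots. So every component is a tree with one root. If $\#M_f(p)\geq3$, then the set $K$ of monomials which $p$ separates from the root of its tree violates \eqref{eq_lower}.

Finally, every raised monomial belongs to some $M_f(p)$. Near $p$ the series is the minimum of two affine functions, so both faces have positive area.
\end{proof}

We call this the {\it marked forest} of $P$. By a {\it spanning forest} of a network we always mean one with exactly one root in each component.

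\begin{lemma}
\label{lem_converse}
Let $f$ be regular. Take a spanning forest of its network, and choose one point in the relative interior of the side corresponding to each edge of the forest. If $P$ is the set of chosen points, then $f=f_P$.
\end{lemma}
\begin{proof}
We have $g=f_P\leq f$. Suppose that $\e=\max_m(b_m(f)-b_m(g))$ is positive. Among the monomials attaining this maximum choose one, $m$, closest to a root in the forest. Let $p$ be the point on the edge $mm'$ leading from $m$ towards the root. Then $l_m(p)+b_m(g)=f(p)-\e$. Every other monomial of $g$ is larger at $p$. For $m'$ this follows from the choice of $m$, and for the rest from $M_f(p)=\{m,m'\}$. So $g$ is smooth at $p$, a contradiction.
\end{proof}

\section{An avalanche is a tree}
\label{sec_avalanche}
\begin{proposition}
\label{prop_avalanche}
Let $P\cup\{q\}$ be generic, $q\notin P$, and put $f=f_P$, $g=f_{P\cup\{q\}}$. Then $M_f(q)$ consists of one monomial. Let $\mathcal T$ be its tree in the marked forest of $P$, and let $\rho$ be the root of $\mathcal T$. Then $S(g)=S(f)\cup\{\rho\}$, and the set $\{g>f\}$ coincides, up to area zero, with the union of the faces of $\mathcal T$.
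\end{proposition}
\begin{proof}
We have $g\geq f$. Let $D=\{m\mid b_m(g)>b_m(f)\}$ and $x\in\Omega^\circ$. If $M_f(x)\subset D$, then $g(x)>f(x)$. Otherwise $g(x)=f(x)$ and $M_g(x)=M_f(x)\setminus D$.

Since $g$ is non-smooth on $P$, no marked edge has exactly one end in $D$. So $D$ is a union of trees, and each of them contributes its root to $S(g)\setminus S(f)$. By Lemma~\ref{lem_forest} this difference has one element, so $D$ is a single tree. In particular $g\ne f$, hence $f$ is smooth at $q$. As $g$ is not smooth at $q$, the monomial in $M_f(q)$ belongs to $D$.
\end{proof}

\section{The law of the marked forest}
\label{sec_law}
\begin{definition}
The {\it random spanning forest} of a network is chosen with probability proportional to the product of the conductances of its edges.
\end{definition}

\begin{theorem}
\label{th_forest}
Conditionally on $F_N$, the marked forest of $\{p_1,\dots,p_N\}$ is the random spanning forest of the network of $F_N$.
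\end{theorem}
\begin{proof}
Fix $S\subset\ZZ^2$ with $\#S=N$. Regular series with $S(f)=S$ are parametrized by their heights $(b_m)_{m\in S}$. Fix also a forest with the set of non-root vertices $S$, and let $\pi(m)$ be the neighbor of $m\in S$ in the direction of its root. The points can be distributed among the edges $m\pi(m)$ in $N!$ ways. Choose one way, and let $q_m$ be the point on $m\pi(m)$.

Put $n_m=\pi(m)-m$, and introduce the coordinates
$$t_m=n_m\cdot q_m,\qquad \tau_m=n_m^\perp\cdot q_m/|n_m|^2,\qquad dq_m=dt_m\,d\tau_m.$$
The monomials $m$ and $\pi(m)$ take the same value at $q_m$ if and only if
$$b_m-b_{\pi(m)}=t_m+c_m-c_{\pi(m)},$$
where the heights of roots are zero. This system is triangular with unit diagonal. So $(q_m)\mapsto(b_m,\tau_m)$ is an affine bijection preserving Lebesgue measure.

By Lemmas~\ref{lem_forest} and~\ref{lem_converse}, up to measure zero, the points produce the chosen $S$, $\pi$ and labeling if and only if two conditions hold. First, $(b_m)$ are the heights of a regular series whose network contains all edges $m\pi(m)$. Second, each $q_m$ lies on the side $\Phi_m\cap\Phi_{\pi(m)}$. For fixed heights, the second condition confines $\tau_m$ to an interval of length $w(m,\pi(m))$. Therefore the joint law of the heights and the forest is
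$$N!\prod_{m\in S}w(m,\pi(m))\,db_m.$$
For fixed heights this is proportional to the product of the conductances.
\end{proof}

For a regular series and $x\in\Omega^\circ$, choose a vertex whose face contains $x$; for almost all $x$ it is unique. We call it {\it the vertex of $x$}. Let $T(x)$ be the union of the faces of its tree in the random spanning forest. Proposition~\ref{prop_avalanche} and Theorem~\ref{th_forest} give
\begin{equation}
\label{eq_reduction}
\PP(|A_N|\leq s\mid F_N)=\int_\Omega\PP(|T(x)|\leq s\mid F_N)\,dx.
\end{equation}

We will use Wilson's algorithm \cite{Wil}. Take the vertices in any order. From each of them run an independent walk until it meets a root or a path built earlier, and add the loop erasure of this walk. The result is the random spanning forest. The path from a vertex to its root is its {\it branch}. In particular, the root of a vertex has the law of $X_\infty$. The steps of the walks can be read from independent stacks attached to the vertices, and then the resulting forest does not depend on the order.

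\section{The limit shape}
\label{sec_limit}
Let $U$ be the continuous concave Aleksandrov solution of
$$\det D^2U=1\ \text{ in }\Omega^\circ,\qquad U|_{\partial\Omega}=0.$$
It is smooth and strictly concave in $\Omega^\circ$, see \cite{CY}. By \cite{KLSS},
\begin{equation}
\label{eq_limit}
F_N/\sqrt N\to U\quad\text{uniformly on $\Omega$, almost surely.}
\end{equation}
Put $y=\nabla U$ and $Q=-D^2U$. The map $y$ is an area preserving diffeomorphism of $\Omega^\circ$ onto an open set $Y\subset\RR^2$.

\begin{definition}
\label{def_v}
The {\it height} at $x\in\Omega^\circ$ is the minimum over $\Omega$ of the tangent plane of $U$ at $x$:
$$b(x)=\min_{x'\in\Omega}\big(U(x)+\nabla U(x)\cdot(x'-x)\big)=\max_\Omega\,(U-l_{y(x)})>0.$$
Its distribution function is $v(s)=|\{x\in\Omega^\circ\mid b(x)\leq s\}|$.
\end{definition}

\begin{example}
For the disc of area one, $Q$ is the identity and $b=\delta^2/2$. So $v(s)=1-(1-\sqrt{2\pi s})^2$ for $s\leq1/(2\pi)$.
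\end{example}

\begin{lemma}
\label{lem_concave}
The function $v$ is concave. In particular, $v(Ks)\leq Kv(s)$ for $K\geq1$.
\end{lemma}
\begin{proof}
For $s\geq0$ the map $y$ takes $\{b>s\}$ onto $\{m\in\RR^2\mid\max(U-l_m)>s\}$. The latter set meets the ray in a unit direction $\nu$ along an initial interval of length
$$t_\nu(s)=\sup_{x\in\Omega^\circ}\frac{(U(x)-s)_+}{l_\nu(x)}.$$
This is a non-negative convex function of $s$. Hence $1-v(s)=\frac12\int t_\nu(s)^2d\nu$ is convex. Also $v(0)=0$.
\end{proof}

\begin{lemma}
\label{lem_slope}
Let $P$ be generic, $\#P=N\geq1$, and $x\in\Omega^\circ$. Then every $m\in M_{f_P}(x)$ satisfies $|m|\leq(1+\operatorname{diam}\Omega)\sqrt{N/\delta(x)}$.
\end{lemma}
\begin{proof}
Let $\delta=\delta(x)$, and let $\nu$ be the unit vector pointing to $x$ from a nearest boundary point, so $l_\nu(x)=\delta$. The rectangle
$$\{t\nu+t'\nu^\perp\mid |t|\leq\sqrt{N/\delta},\ |t'|\leq\sqrt{N\delta}\}$$
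has area $4N$. By van der Corput's extension of Minkowski's theorem, it contains at least $N$ pairs of opposite non-zero lattice points. So its half $t\geq0$ contains $N+1$ lattice points, and one of them, $m'$, is a root. Then
$$|m|\delta\leq l_m(x)\leq f_P(x)\leq l_{m'}(x)\leq(1+\operatorname{diam}\Omega)\sqrt{N\delta}.\qedhere$$
\end{proof}

Since $\delta^{-3/4}$ is integrable over $\Omega$, this lemma and \eqref{eq_limit} imply that the number
$$\kappa=\frac74\int_\Omega|y|^{3/2}dx$$
is finite.

\section{Conformal coordinates}
\label{sec_conformal}
We equip $\Omega^\circ$ with the Riemannian metric $Q$. Its area element is $dx$, and a function $h$ is {\it harmonic} if $\dv(Q^{-1}\nabla h)=0$. The rows of the cofactor matrix $Q^{-1}$ are divergence free, and $Q^{-1}\nabla y_i$ is constant. So $x_1,x_2,y_1,y_2$ are harmonic. Up to signs, $y_1$ is conjugate to $x_2$, and $y_2$ to $x_1$. Also $\dv(Q^{-1}\nabla U)=-2$.

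The coordinate in the next lemma is the classical one from the proofs of J\"orgens' theorem, see \cite{Jor,Nit}.

\begin{lemma}
\label{lem_lewy}
For every $x_0\in\Omega^\circ$ there is a conformal diffeomorphism $\Lambda$ of $\Omega^\circ$ onto a simply connected domain $W\subsetneq\CC$, with $\Lambda(x_0)=0$, such that for $R=\operatorname{dist}(0,\partial W)$
\begin{enumerate}[a)]
\item the ratio of $dx$ to the Euclidean area element of $W$ is at most $1/4$ everywhere, and at least $3/16$ where $|\Lambda|\leq R/2$;
\item $R^2/384\leq b(x_0)\leq R^2/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lattice plays no role here. So, after an affine change of determinant one, $x_0=0$ and $Q(0)=I$. Let $u$ be the tangent plane of $U$ at $0$ minus $U$. Then $D^2u=Q$, $u(0)=0$, $\nabla u(0)=0$, and $b(x_0)=\min_{\partial\Omega}u$. Put $\Lambda=x+\nabla u$. This map is injective because $u$ is convex. It is conformal because $(I+Q)^2=(2+\operatorname{tr}Q)Q$. Since $W$ carries a bounded non-constant harmonic function, $W\ne\CC$.

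Let $\lambda\geq1$ and $1/\lambda$ be the eigenvalues of $Q$. The differential of $x-\nabla u$ with respect to $\Lambda$ is $(I-Q)(I+Q)^{-1}$, which is symmetric and traceless. So $x-\nabla u$ is the complex conjugate of a holomorphic function of $\Lambda$. The derivative $\phi$ of this function satisfies $|\phi|=(\lambda-1)/(\lambda+1)<1$ and $\phi(0)=0$. The ratio in a) equals $1/\det(I+Q)=(1-|\phi|^2)/4$. By the Schwarz lemma, $|\phi|\leq1/2$ where $|\Lambda|\leq R/2$. This proves a).

In the same region $\lambda\leq3$, so $\|D\Lambda\|\leq4$, and the region contains the disc $|x|\leq R/8$. Since $Q\geq I/3$ there, $u\geq R^2/384$ on the boundary of this disc, and by convexity on $\partial\Omega$. Finally, let $\Lambda(x_n)$ tend to a point of $\partial W$ of modulus $R$. Then $x_n$ approaches $\partial\Omega$, and $u(x_n)\leq x_n\cdot\nabla u(x_n)\leq|\Lambda(x_n)|^2/4$.
\end{proof}

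Let $B$ be the Brownian motion of the metric $Q$, run until it leaves $\Omega^\circ$. We consider curves up to reparametrization, with the uniform distance. So in any conformal coordinate $B$ is a planar Brownian motion. Since $y_1,y_2$ are conjugate to bounded functions, $y(B)$ is a martingale bounded in $L^2$. It converges to a point $y(B_\infty)\notin Y$, and we regard $y(B)$, together with this endpoint, as a compact curve.

For $0<t<\max U$ put $\Omega_t=\{U>t\}$, and let $\sigma_t$ be the exit time of $B$ from $\Omega_t$.

\begin{lemma}
\label{lem_exit}
We have
$$\kappa(t):=\int_{\Omega_t}\EE_x|y(B_{\sigma_t})|^{3/2}dx=\frac74\int_{\Omega_t}|y|^{3/2}dx,$$
so $\kappa(t)\uparrow\kappa$ as $t\to0$. For every starting point, the law of $y(B_\infty)$ has no atoms.
\end{lemma}
\begin{proof}
Let $h$ be harmonic in $\Omega_t$ and smooth up to the boundary. By Green's formula for $h$ and $U-t$, the integral $\int_{\Omega_t}h\,dx$ equals the flux through $\partial\Omega_t$ of $h\xi$, where $\xi=-\frac12Q^{-1}\nabla U$. So the measure $\int_{\Omega_t}\PP_x(B_{\sigma_t}\in\cdot\,)\,dx$ is the flux of $\xi$. The area preserving map $y$ takes $\xi$ to the radial field $y/2$. The formula follows, because $\dv(|y|^{3/2}y/2)=\frac74|y|^{3/2}$.

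In the same way, the exit measure of an open sector with apex $0$ is the area of the part of $y(\Omega_t)$ in this sector. Let $t\to0$. For a uniform starting point, the probability that $y(B_\infty)$ lies in the sector is at most the area of the part of $Y$ in it. As $0\in Y$ and $|Y|=1$, there are no atoms. Hence for every $y_*$ the non-negative harmonic function $x\mapsto\PP_x(y(B_\infty)=y_*)$ has zero integral, and so it vanishes.
\end{proof}

\section{The walk inside the domain}
\label{sec_inside}
\begin{definition}
Let $N$ run through an infinite set of positive integers. A deterministic sequence of regular series $f_N$ is {\it convergent} if $f_N/\sqrt N\to U$ uniformly.
\end{definition}

Fix a convergent sequence. We draw the vertex $m$ of the $N$-th network at $\bar m=m/\sqrt N$, and we identify $Y$ with $\Omega^\circ$ by means of $y$. Since $U$ is smooth and strictly concave, the following holds uniformly on compact subsets of $Y\cong\Omega^\circ$: the supergradients of $f_N/\sqrt N$ converge to $y$, and the face $\Phi_m$ lies within distance $o(1)$ of $y^{-1}(\bar m)$. So on compact subsets the edges become short, and for large $N$ there are no roots.

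The next lemma is a form of a general theorem of Basok, Chelkak, Laslier and Russkikh \cite{BCLR} on Tutte embeddings; see also \cite{GJN}. In our situation it has a short proof.

\begin{lemma}
\label{lem_harmonic}
Let $h=H\circ y$ be harmonic in $\Omega^\circ$, and let $K\subset Y$ be compact. For a set $D$ of vertices in $K$, let $\tau$ be the exit time of the walk from $D$. Then $\EE_mH(\bar X_\tau)-H(\bar m)\to0$ uniformly in $D$ and $m\in D$.
\end{lemma}
\begin{proof}
The field $\eta(x)=(\nabla H)(y(x))=-Q^{-1}\nabla h$ is divergence free. All sums below run over the edges $mm'$ incident to $D$. For such an edge let $e$ be the corresponding side, $n$ the outer normal of $\Phi_m$ on $e$, and $\bar w=\|e\|/|\bar m-\bar m'|=\sqrt Nw(m,m')$. For a function $g$ on the vertices write $dg=g(m)-g(m')$. Since $n$ is the direction of $m-m'$, we have, uniformly,
$$\bar w\,dH=\int_e\eta\cdot n+o(1)\|e\|.$$

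Put $g(m)=\EE_mH(\bar X_\tau)$ and $\psi(m)=H(\bar m)-g(m)$. Then $\psi$ vanishes outside $D$, and $g$ is discrete harmonic on $D$. The flux of $\eta$ out of each face is zero. Therefore
$$\sum\bar w(d\psi)^2=\sum\bar w\,dH\,d\psi=o(1)V,\qquad\text{where }V=\sum\|e\|\,|d\psi|.$$
The sum $\sum\|e\|\,|\bar m-\bar m'|$ is at most the mass of the measure $-\Delta f_N/\sqrt N$ in a fixed compact subset of $\Omega^\circ$, so it is bounded. By the Cauchy--Schwarz inequality $V^2\leq o(1)V$. Hence $V\leq\e^2$ for some $\e=\e_N\to0$.

Regard $\psi$ as a function on the plane which is constant on the faces of $D$ and zero elsewhere. On a generic horizontal line, $|\psi|$ is at most the sum of $|d\psi|$ over the sides which the line crosses. The integral of this sum over all horizontal lines is at most $V$. So every horizontal strip of width $2\e$ contains a generic line on which $|\psi|\leq\e$, and the same holds for vertical strips. Thus every point lies in a rectangle with sides at most $4\e$ and with $|\psi|\leq\e$ on its boundary. Apply the maximum principle to $g$ on the vertices of $D$ whose faces lie inside this rectangle. At the adjacent vertices $|g-H|\leq\e$, and $H$ varies by $o(1)$ over all these vertices. Hence $\sup|\psi|\to0$.
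\end{proof}

\begin{corollary}
\label{cor_inside}
Let the starting vertices converge to $x\in\Omega_t$. Then the walk stopped on leaving $\Omega_t$ converges in law to $B$ started at $x$ and stopped at $\sigma_t$.
\end{corollary}
\begin{proof}
The argument is standard, cf. \cite{BG}. Fix a conformal coordinate $z$ and a small $r$. Apply Lemma~\ref{lem_harmonic} to the real and imaginary parts of the powers of $z$, and to the disc of radius $r$ around the starting vertex. We see that the exit point from this disc is asymptotically uniform on the circle, uniformly for centers in a compact set. So the successive exit points from such discs converge in law to those of Brownian motion. Both curves stay within $r+o(1)$ of these points, and $r$ is arbitrary.
\end{proof}

We say that a curve {\it encircles} a disc of radius $r$ if every sufficiently close curve contains a loop which surrounds the disc and lies in the concentric annulus with radii $2r$ and $3r$. A planar Brownian motion started in the disc encircles it, before leaving the concentric disc of radius $4r$, with probability at least $2c_0$. Here $c_0>0$ is an absolute constant. Since the network is planar, Corollary~\ref{cor_inside} gives the following.

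\begin{corollary}
\label{cor_hit}
Fix a conformal coordinate, $r>0$, and a compact set of centers for which the closed discs of radius $4r$ lie in the domain. For large $N$, let a path in the network join one of the discs of radius $r$ to the outside of the concentric disc of radius $4r$. Then from any vertex of the smaller disc the walk hits this path, before leaving the larger disc, with probability at least $c_0$.
\end{corollary}

\section{How the walk reaches the boundary}
\label{sec_boundary}
Corollary~\ref{cor_inside} does not exclude that the walk is reflected near $\partial\Omega$, or slides along it, before it finds a root. Either effect would increase the expectation of a strictly convex function of the martingale $X$. We will compute this expectation on average over $N$ and see that there is no excess.

\begin{definition}
Start the walk at the vertex of a uniform point $q\in\Omega$, and put $\kappa_N(f_N)=\EE|\bar X_\infty|^{3/2}$. A convergent sequence is {\it good} if $\kappa_N(f_N)\to\kappa$.
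\end{definition}

Let $\Psi(y)=|y|^{3/2}$ and $\mathcal D(y',y)=\Psi(y')-\Psi(y)-\nabla\Psi(y)\cdot(y'-y)\geq0$. Let $\sigma$ be the exit time of the walk from $\Omega_t$. For any convergent sequence, Corollary~\ref{cor_inside} and Lemma~\ref{lem_exit} give $\EE[\Psi(\bar X_\sigma);q\in\Omega_t]\to\kappa(t)$. As $X$ is a martingale,
\begin{equation}
\label{eq_excess}
0\leq\EE[\mathcal D(\bar X_\infty,\bar X_\sigma);q\in\Omega_t]\leq\kappa_N(f_N)-\kappa(t)+o(1).
\end{equation}
In particular, $\liminf\kappa_N(f_N)\geq\kappa$.

\begin{proposition}
\label{prop_density}
There is a set $\mathcal N$ of positive integers, of density one, along which $\EE|\kappa_N(F_N)-\kappa|\to0$.
\end{proposition}
\begin{proof}
Write $\kappa_k=\kappa_k(F_k)$. Let $\rho_k$ be the root of the tree which forms the avalanche $A_k$; note that $\rho_0=0$. By Theorem~\ref{th_forest} and Wilson's algorithm, $\EE|\rho_k|^{3/2}=k^{3/4}\EE\kappa_k$. By Proposition~\ref{prop_avalanche},
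$$S(F_N)=\{\rho_0,\dots,\rho_{N-1}\}.$$
The same set can be listed in another way. Let $m_i$ be the end of the marked edge $M_{F_N}(p_i)$ which is farther from the root. Then $S(F_N)=\{m_1,\dots,m_N\}$. The points are exchangeable, so
$$\sum_{k=1}^{N-1}k^{3/4}\EE\kappa_k=\EE\sum_{i=1}^N|m_i|^{3/2}=N^{7/4}\,\EE\big|m_1/\sqrt N\big|^{3/2}.$$
By \eqref{eq_limit}, $m_1/\sqrt N\to y(p_1)$ almost surely. By Lemma~\ref{lem_slope} and dominated convergence, the last expectation tends to $\frac47\kappa$. Since $\sum_{k<N}k^{3/4}\sim\frac47N^{7/4}$, we obtain
$$\sum_{k=1}^{N-1}k^{3/4}\EE(\kappa_k-\kappa)=o(N^{7/4}).$$
By \eqref{eq_limit} and \eqref{eq_excess}, $\liminf\kappa_k\geq\kappa$ almost surely, so $\EE(\kappa-\kappa_k)_+\to0$. Hence the last display remains true with $|\kappa_k-\kappa|$ in place of $\kappa_k-\kappa$. Therefore, for each $\e>0$, the set of $k$ with $\EE|\kappa_k-\kappa|>\e$ has density zero. A diagonal argument gives $\mathcal N$.
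\end{proof}

\begin{theorem}
\label{th_walk}
Let $(f_N)$ be good, and start the walk at the vertex of $x\in\Omega^\circ$. Then the whole curve $\bar X$, run until it reaches a root, converges in law to the curve $y(B)$, where $B$ starts at $x$.
\end{theorem}
\begin{proof}
Fix $\e>0$, and let $\psi(m)$ be the probability that the walk from $m$ satisfies $\sup_{n\geq\sigma}|\bar X_n-\bar X_\sigma|>\e$. The part of $y(B)$ after $\sigma_t$ shrinks to a point as $t\to0$. So, by Corollary~\ref{cor_inside}, it is enough to prove that
\begin{equation}
\label{eq_tail}
\lim_{t\to0}\limsup_N\psi(m(x))=0,
\end{equation}
where $m(x)$ is the vertex of $x$.

Let $L,\eta>0$. By strict convexity there is $C_{L,\eta}$ such that $|y'-y|\leq\eta+C_{L,\eta}\mathcal D(y',y)$ whenever $|y|\leq L$. We bound the probability of $|\bar X_\sigma|>L$ by Markov's inequality. On the complementary event we apply Doob's inequality after time $\sigma$, and then \eqref{eq_excess}. This gives
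$$\limsup_N\int_{\Omega_t}\psi(m(q))\,dq\leq\kappa L^{-3/2}+\frac{\eta+C_{L,\eta}(\kappa-\kappa(t))}{\e}.$$
Let $t\to0$, and then $L\to\infty$, $\eta\to0$. We see that the left side tends to zero with $t$.

The function $\psi$ is non-negative and discrete harmonic at the vertices in $\Omega_t$. By the maximum principle there is a path from $m(x)$ to the outside of $\Omega_t$ on which $\psi\geq\psi(m(x))$. By Corollary~\ref{cor_hit}, $\psi\geq c_0\psi(m(x))$ at all vertices of a small disc around $x$. This disc does not depend on $t$, if $t$ is small. So the integral above is at least a fixed positive multiple of $\psi(m(x))$, and \eqref{eq_tail} follows.
\end{proof}

\section{Trees are not too small}
\label{sec_small}
We write $T_N(x)$ for the set $T(x)$ in the network of $f_N$. In this and the next section $c,C$ denote positive absolute constants.

\begin{proposition}
\label{prop_small}
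For every convergent sequence, $x\in\Omega^\circ$ and $s>0$,
$$\limsup_N\PP(|T_N(x)|\leq s)\leq C\exp\big(-c\sqrt{b(x)/s}\big).$$
\end{proposition}
\begin{proof}
We use the coordinate $\Lambda$ of Lemma~\ref{lem_lewy} with $x_0=x$. Fix $n\geq1$ and put $r=R/(20n)$. Condition on the branch $\gamma$ of the vertex of $x$. It ends at a root, so for large $N$ it crosses each circle $|\Lambda|=(2k-1)R/(4n)$, $k=1,\dots,n$. Choose a crossing point on each circle. Let $D_k\subset D_k'$ be the discs of radii $r$ and $4r$ around it. The discs $D_k'$ are disjoint and lie in $\{|\Lambda|<R/2\}$. By Lemma~\ref{lem_lewy} a), for large $N$ the faces of the vertices in $D_k$ have total area $a_k\geq\pi r^2/8$.

Generate the rest of the forest from independent stacks. Call a vertex of $D_k$ {\it attached} if the walk from it, reading the untouched stacks, hits $\gamma$ before leaving $D_k'$. We could run Wilson's algorithm from this vertex first, so every attached vertex belongs to the tree of $x$.

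Let $\xi_k\leq a_k$ be the total area of the faces of the attached vertices in $D_k$. It depends only on the stacks in $D'_k$, so $\xi_1,\dots,\xi_n$ are independent. By Corollary~\ref{cor_hit}, $\EE\xi_k\geq c_0a_k$, and hence $\PP(\xi_k\geq c_0a_k/2)\geq c_0/2$. Therefore
$$\PP\big(|T_N(x)|<c_0\pi r^2/16\big)\leq(1-c_0/2)^n.$$
By Lemma~\ref{lem_lewy} b), $r^2\geq b(x)/(100n^2)$. It remains to take the largest $n$ for which $c_0\pi r^2/16>s$; if there is none, the claim is trivial.
\end{proof}

\section{Trees are not too large}
\label{sec_large}
Here we adapt the argument with nested nets from Schramm's paper \cite{Sch}.

\begin{proposition}
\label{prop_large}
For every good sequence and $x\in\Omega^\circ$,
$$\liminf_N\PP\big(|T_N(x)|\leq Cb(x)\big)\geq1/2.$$
\end{proposition}
\begin{proof}
Take $\Lambda,W,R$ from Lemma~\ref{lem_lewy} with $x_0=x$, and a point $\Lambda_*\in\partial W$ with $|\Lambda_*|=R$. Let $K>2$ be an absolute constant, to be chosen below. The conformal coordinate
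$$\omega=K^2R/(\Lambda-\Lambda_*)$$
identifies $\Omega^\circ$ with a simply connected domain $W'\subset\CC\setminus\{0\}$, and $|\omega(x)|=K^2$. Let $E\subset\Omega^\circ$ be the set where $|\omega|<1$. By Lemma~\ref{lem_lewy}, $|\Omega\setminus E|\leq\pi K^4R^2/4\leq Cb(x)$. We may suppose that $E$ is not empty. We claim that for every finite $Z\subset E$
\begin{equation}
\label{eq_avoid}
\liminf_N\PP(\text{the tree of $x$ contains no vertex of a point of }Z)\geq1/2.
\end{equation}

The claim implies the proposition. Indeed, apply it to $k$ independent uniform points of $E$. By Fatou's lemma, $\liminf\EE(1-|T_N(x)\cap E|/|E|)^k\geq1/2$ for every $k$. Letting $k\to\infty$, we get $\liminf\PP(|T_N(x)\cap E|\leq b(x))\geq1/2$.

To prove \eqref{eq_avoid}, let $j_0$ be an absolute constant, to be chosen below, and take $n\geq j_0$ with $\#Z\leq4^n$. Put
$$D_j=\{\omega\in\CC\mid|\omega|<1+1/j\},\qquad Z_j=2^{-j}\ZZ^2\cap D_j\cap W'\quad(j_0\leq j\leq n),$$
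and $Z_{n+1}=Z$. Then $Z_{j+1}\subset D_{j+1}$ and $\#Z_{j+1}\leq C4^j$. Run independent Brownian motions from $x$ and from all points of all $Z_j$, each stopped on leaving $W'$.

Say that a motion from $Z_{j+1}$, $j\geq j_0$, is {\it caught} if, before leaving $D_j$, it is stopped or encircles a disc centered at a point of $Z_j$. Consider a planar motion at distance at least $8\cdot2^{-j}$ from $\partial D_j$. With probability at least $2c_0$ it encircles the disc of radius $2^{-j}$ around the nearest point of $2^{-j}\ZZ^2$ before it moves by $8\cdot2^{-j}$. Since $W'$ is simply connected, either the motion is stopped meanwhile, or this grid point belongs to $Z_j$. The distance from $D_{j+1}$ to $\partial D_j$ is $1/(j(j+1))$. So a motion from $Z_{j+1}$ is not caught with probability at most $C\exp(-c2^j/j^2)$. Choose $j_0$ so that all these motions are caught with probability at least $3/4$.

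A loop around the origin cannot lie in $W'$. So, whenever a motion is on a circle $|\omega|=r$, it is stopped before leaving $\{r/2<|\omega|<2r\}$ with probability at least $c$. Hence we can choose $K$ so that, with probability at least $3/4$, all motions from $Z_{j_0}$ stay in $\{|\omega|<K\}$ and the motion from $x$ stays in $\{|\omega|>K\}$.

Both events hold with probability at least $1/2$. On their intersection, keep the whole trajectories of the motions from $x$ and from $Z_{j_0}$, and keep the other trajectories until they are caught. The piece starting at $x$ is disjoint in $\Omega^\circ$ from all other pieces. Apply $y$ and add the endpoints. The endpoints of the stopped motions lie outside $Y$, and by Lemma~\ref{lem_exit} they are almost surely distinct. So the compact curve starting at $y(x)$ is at a positive distance from all the others.

By Theorem~\ref{th_walk} and Skorokhod's theorem, we may suppose that independent walks from the corresponding vertices converge to these motions almost surely. Run Wilson's algorithm with these walks, in the order $Z_{j_0},\dots,Z_{n+1},x$. Let $N$ be large. If a motion encircles a point of $Z_j$, then the corresponding piece of the walk contains a loop around the vertex of this point, and there are no roots inside the loop. So this piece meets the branch of that vertex, which is already built. Thus the algorithm uses each walk only along the piece which approximates the kept trajectory. Consequently the walk from $x$ reaches a root without meeting any earlier path. This proves \eqref{eq_avoid}.
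\end{proof}

\section{Smooth domains and polygons}
\label{sec_domains}
In this section the constants in $\asymp$ and $O(\cdot)$ depend on $\Omega$, and $0<s\leq1$.

\begin{proposition}
\label{prop_smooth}
If $\partial\Omega$ is $C^\infty$ and has positive curvature, then $v(s)\asymp s^{1/2}$.
\end{proposition}
\begin{proof}
By \cite{CNS}, $U$ is smooth up to the boundary, so the eigenvalues of $Q$ lie between two positive constants. At $x'\in\partial\Omega$ the tangent plane of $U$ at $x$ therefore has value $\asymp|x-x'|^2$. Hence $b\asymp\delta^2$.
\end{proof}

For a polygon, $U$ is described by harmonic measures of arcs. This description is known from the theory of dimers, see \cite{KO,ADPZ}. We prove what we need.

\begin{lemma}
\label{lem_flat}
If $x$ tends to an interior point of a segment contained in $\partial\Omega$, then $|y(x)|\to\infty$.
\end{lemma}
\begin{proof}
Otherwise a limit of tangent planes is an affine function which dominates $U$ and vanishes at this point, hence on the segment. In suitable Euclidean coordinates we get $0\leq U\leq C_1x_2$ on a rectangle $[-2a,2a]\times[0,2a]\subset\Omega$. By concavity, for $0<x_2\leq a$ and $|x_1|\leq a$,
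$$\int_{-a}^aQ_{11}\,dx_1\leq C_2x_2,\qquad\int_0^aQ_{22}\,dx_2\leq C_2.$$
Since $Q_{11}Q_{22}\geq1$, the first bound and the Cauchy--Schwarz inequality give $\int_{-a}^aQ_{22}\,dx_1\geq4a^2/(C_2x_2)$. This is not integrable in $x_2$, which contradicts the second bound.
\end{proof}

\begin{proposition}
\label{prop_polygon}
If $\Omega$ is a polygon, with arbitrary slopes of its sides, then $v(s)\asymp s^{2/3}$.
\end{proposition}
\begin{proof}
Let $x:\DD\to\Omega^\circ\subset\CC$ be an orientation preserving conformal parametrization by the unit disc. Let $J=|x_z|^2-|x_{\bar z}|^2>0$ be its Jacobian, and put $d=1-|z|$. At the base point of Lemma~\ref{lem_lewy} we have $J=|d\Lambda/dz|^2/4$, and $R\asymp d\,|d\Lambda/dz|$ by Koebe's theorem. Hence
\begin{equation}
\label{eq_koebe}
b(x(z))\asymp d^2J(z).
\end{equation}

The map $x$ is bounded and harmonic, so it is the Poisson integral of its radial limits $x^*\in\partial\Omega$. The conjugate functions $y_1,y_2$ have finite radial limits almost everywhere. By Lemma~\ref{lem_flat}, $x^*$ is almost everywhere a corner of $\Omega$. Every corner is attained, since $x$ is onto. If two radii have the same limit, then their images bound a region which touches $\partial\Omega$ only at that point. So all radial limits on one of the two arcs between these radii are the same. Therefore $x^*$ is a step function, with finitely many jumps $\zeta_1,\dots,\zeta_k$. Put $r(z)=\min_j|z-\zeta_j|$.

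Differentiating the Poisson integral, we see that $x_z$ and $\overline{x_{\bar z}}$ are rational functions of $z$, with simple poles exactly at the $\zeta_j$. On each open arc between the jumps $x$ is constant, so $|x_z|=|x_{\bar z}|$ there. This common value is not zero, by Hopf's lemma applied to a linear function which is minimal on $\Omega$ at the corresponding corner. Thus $x_z$ has no zeros in the closed disc, and $|x_z|\asymp1/r$. The rational function $\phi=\overline{x_{\bar z}}/x_z$ has modulus less than one in $\DD$, and modulus one on the circle. So it is a non-constant finite Blaschke product, and $1-|\phi|^2\asymp d$. Together with \eqref{eq_koebe} this gives
$$J\asymp d/r^2,\qquad b\asymp d^3/r^2.$$

In the part of $\DD$ where $r\asymp2^{-i}$, the condition $b\leq s$ forces $d=O((s4^{-i})^{1/3})$. The integral of $J$ over this set is $O(2^{-i}(s4^{-i})^{2/3}4^i)=O(s^{2/3}2^{-i/3})$. Summing over $i$, we get $v(s)=O(s^{2/3})$. Along a fixed closed arc without jumps we have $J\asymp d$ and $b\asymp d^3$, which gives the opposite bound.
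\end{proof}

\section{Summary}
\label{sec_summary}
\begin{theorem}
\label{th_main}
There are absolute constants $c,C>0$ with the following property. Let $\Omega$ be a compact convex domain of area one, let $A_1,A_2,\dots$ be the avalanches caused by independent uniform points, and let $v$ be as in Definition~\ref{def_v}.
\begin{enumerate}[a)]
\item There is a set $\mathcal N$ of positive integers, of density one, such that for all $s>0$
$$c\,v(s)\leq\liminf_{N\in\mathcal N}\PP(|A_N|\leq s)\leq\limsup_{N\to\infty}\PP(|A_N|\leq s)\leq C\,v(s).$$
\item For each $s>0$, all limit points of the expected frequency
$$\frac1N\,\EE\,\#\{k\leq N\mid|A_k|\leq s\}$$
lie in $[c\,v(s),C\,v(s)]$. Almost surely, the same holds for the logarithmic frequency in a single run,
$$\frac1{\log N}\sum_{k\leq N}\frac1k\mathbf 1\{|A_k|\leq s\}.$$
\item For $0<s\leq1$ we have $v(s)\asymp s^{2/3}$ if $\Omega$ is a polygon, and $v(s)\asymp s^{1/2}$ if $\partial\Omega$ is smooth with positive curvature.
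\end{enumerate}
\end{theorem}
\begin{proof}
a) By \eqref{eq_limit}, the sequence $(F_N)$ is almost surely convergent. So \eqref{eq_reduction}, Proposition~\ref{prop_small} and Fatou's lemma give
$$\limsup_N\PP(|A_N|\leq s)\leq C\int_\Omega e^{-c\sqrt{b(x)/s}}dx\leq Cv(s)+C\sum_{i\geq0}e^{-c2^{i/2}}v(2^{i+1}s).$$
By Lemma~\ref{lem_concave} this is at most a constant times $v(s)$.

Take $\mathcal N$ from Proposition~\ref{prop_density}. Every infinite subset of $\mathcal N$ contains a subsequence along which $(F_N)$ is almost surely good. Along this subsequence, \eqref{eq_reduction}, Proposition~\ref{prop_large}, Fatou's lemma and Lemma~\ref{lem_concave} give
$$\liminf\PP(|A_N|\leq s)\geq\tfrac12v(s/C)\geq v(s)/(2C).$$

b) By a), the bounds hold for the expectations of both frequencies. Let $\chi_k=\mathbf 1\{|A_k|\leq s\}$. This is a function of $p_1,\dots,p_{k+1}$, symmetric in $p_1,\dots,p_k$. For $j<k$, choose $\lfloor k/(j+1)\rfloor$ disjoint blocks of $j+1$ points among the first $k$. The centered conditional expectations of $\chi_k$ with respect to these blocks are orthogonal and have equal norms. By Bessel's inequality,
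$$|\operatorname{Cov}(\chi_j,\chi_k)|\leq\lfloor k/(j+1)\rfloor^{-1/2}=O\big(\sqrt{j/k}\big).$$
So the logarithmic frequency has variance $O(1/\log N)$. By the Borel--Cantelli lemma, its difference from its expectation tends to zero almost surely along $N=2^{i^2}$. The sums increase with $N$, so this extends to all $N$.

Part c) is Propositions~\ref{prop_smooth} and~\ref{prop_polygon}.
\end{proof}

\begin{remark}
In the two cases of c), there is $K=K(\Omega)$ such that the frequency of avalanches with area in $(s/K,s]$ is also of order $s^{2/3}$, respectively $s^{1/2}$. So a histogram with logarithmic bins of ratio $K$, drawn in log-log scale, stays within a bounded distance of a straight line.
\end{remark}

We have not proved that $|A_N|$ converges in law, nor that the lower bound in a) holds for all large $N$.

\begin{question}
Can $\mathcal N$ be taken to be the set of all positive integers? Does $\PP(|A_N|\leq s)$ have a limit, and is this limit, in the two cases of c), asymptotic to a constant multiple of $s^{2/3}$ or $s^{1/2}$ as $s\to0$?
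\end{question}

\end{document}
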